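\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cs}{cs}
\newcommand*{\Ho}{\mathrm H}
\newcommand*{\gl}{\mathfrak{gl}}
\newcommand*{\g}{\mathfrak g}
\newcommand*{\m}{\mathfrak m}
\newcommand*{\Vect}{\mathfrak w}
\newcommand*{\Perm}{\mathfrak S}
\newcommand*{\Cinf}{\mathrm C^\infty}
\newcommand*{\diff}{\mathrm d}
\newcommand*{\Formal}{\widehat\Gamma}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\begin{document}

\title[The stable range for gauge Lie algebras]{The optimal stable range for the homology\\ of gauge Lie algebras}
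\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the continuous homology of the gauge Lie algebra of any vector bundle of rank~$N$ on a $d$-dimensional manifold in all degrees below $\max\{N,2N-d\}$. For large~$N$, this is about twice the stable range of Loday and Quillen. The underlying connectivity estimate is optimal for all $N$ and~$d$. It also holds for smooth affine varieties, and it has an analogue for graded algebras with $d$~generators.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The homology of a Lie algebra of large matrices is determined by cyclic homology. Let~$A$ be a unital algebra over a field of characteristic zero. Jean-Louis Loday and Daniel Quillen~\cite{LQ} and Boris Tsygan~\cite{Tsygan} show that
\[
\Ho_*\bigl(\gl_\infty(A)\bigr)\cong \Sym\bigl(\HC_{*-1}(A)\bigr),
\]
where $\Sym$ denotes the graded symmetric algebra. For the algebra of smooth functions on a manifold~$M$, the continuous cyclic homology is known by the work of Alain Connes~\cite{Connes}:
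\begin{equation}\label{eq:HC}
\HC_n\bigl(\Cinf(M)\bigr)\cong
\frac{\Omega^n(M)}{\diff\Omega^{n-1}(M)}\oplus
\Ho^{n-2}_{\mathrm{dR}}(M)\oplus\Ho^{n-4}_{\mathrm{dR}}(M)\oplus\dotsb.
\end{equation}
The Lie algebras of gauge theory, however, have finite rank and may be twisted. They are the algebras $\g(E)\defeq\Gamma(M,\End E)$ for vector bundles~$E$ on~$M$ and their real forms. In which degrees do the two formulas above describe the homology of~$\g(E)$?

For the trivial bundle of rank~$N$, the stability theorem in~\cite{LQ} covers the degrees up to~$N$. This bound is optimal if the dimension~$d$ of~$M$ is unrestricted. Yet the homology of~$\gl_N$ itself is stable up to degree~$2N$, and the complete results in dimension one show the same slope (see \cite{Pressley-Segal,FGT}). I know of no earlier bound of slope greater than one for $d\ge2$.

Less is known for non-trivial bundles. Bas Janssens and Christoph Wockel~\cite{Janssens-Wockel} compute the second cohomology of gauge algebras with semisimple fibres, extending work of Peter Maier~\cite{Maier}. Lukas Miaskiwskyi~\cite{Miaskiwskyi} proves a continuous version of the Loday--Quillen--Tsygan Theorem, following an announcement by Boris Feigin~\cite{Feigin}. For non-trivial gauge algebras in the classical stable range, he obtains a spectral sequence whose second page is only identified conjecturally.

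We show that the embedding $\g(E)\to\g(E\oplus E')$ is $c$-connected for
\[
c\defeq\max\{N,\,2N-d\},
\]
whenever~$E$ has rank~$N$ and~$M$ has dimension~$d$ (Theorem~\ref{the:main}). That is, it is bijective on homology below degree~$c$ and surjective in degree~$c$. Hence the stable formula computes $\Ho_n(\g(E))$ for all~$E$ and all $n<c$. The connectivity~$c$ cannot be improved for any pair $(N,d)$. Our proof also covers vector bundles on smooth affine varieties.

The difference between $\gl_N$ and~$\gl_\infty$ is measured by the trace identities of $N\times N$-matrices (see \cite{Procesi,Berest-Ramadoss}). These begin in degree $N+1$, which explains the classical range. We must show that they form an exact complex for a long time after that. We do this by transforming Alain Lascoux's resolution of determinantal ideals~\cite{Lascoux} into a resolution of the complex of trace identities. The transformation uses the passage to multilinear weight spaces that is familiar from twisted commutative algebras~\cite{Sam-Snowden}. On the level of Euler characteristics, it resembles Sameer Murthy's expansion of unitary matrix integrals~\cite{Murthy}, and Ji Hoon Lee~\cite{Lee} has proposed to interpret such expansions through syzygies of trace relations. We obtain a stability theorem for finitely generated graded algebras, which need not be commutative.

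To pass from polynomial algebras to manifolds, we filter the chains along the diagonals of~$M^n$, as Israel Gelfand and Dmitry Fuks~\cite{Gelfand-Fuks} do for vector fields. A direct estimate would lose another $d$~degrees in this step. Alexei Rudakov's classification of irreducible modules over the Lie algebra of polynomial vector fields~\cite{Rudakov} allows us to reach the optimal bound.

\section{Preparations: Lie algebra homology and determinantal ideals}
\label{sec:preparations}

We work over a field~$\Bbbk$ of characteristic zero. We write $[n]\defeq\{1,\dotsc,n\}$ and denote its permutation group by~$\Perm_n$. Permutations act on tensor powers of graded spaces with the Koszul sign rule. Throughout, $N'>N\ge1$.

\subsection{The chain complex of a gauge algebra}

We treat two settings in parallel. In the \emph{smooth setting}, $\Bbbk$ is $\mathbb R$ or~$\mathbb C$, the space~$M$ is a second countable smooth manifold of dimension~$d$, and~$\Gamma$ means smooth sections. In the \emph{affine setting}, $M$ is a smooth affine variety of dimension~$d$ over~$\Bbbk$ and~$\Gamma$ means regular sections.

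Let~$E$ be a vector bundle on~$M$. The Chevalley--Eilenberg chain space $C_n(\g(E))$ consists of the alternating elements of $\Gamma(M^n,(\End E)^{\boxtimes n})$. This is $\Lambda^n\g(E)$ in the affine setting and its completion for the projective tensor topology in the smooth setting. The boundary map is
\begin{equation}\label{eq:boundary}
\partial f=\frac12\sum_{i=1}^{n-1}(-1)^i\beta_i(\iota_i^*f),
\end{equation}
where $\iota_i\colon M^{n-1}\to M^n$ repeats the $i$th coordinate and~$\beta_i$ applies the Lie bracket to the tensor factors $i$ and $i+1$. Its homology is $\Ho_*(\g(E))$. In the smooth setting, the topological dual complex computes the continuous cohomology $\Ho^*(\g(E))$.

\begin{definition}
An injective chain map is \emph{$c$-connected} if its cokernel is exact in all degrees $n\le c$. Equivalently, it is bijective on~$\Ho_n$ for $n<c$ and surjective on~$\Ho_c$. An embedding of Lie algebras is \emph{$c$-connected} if the induced chain map is so.
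\end{definition}

\begin{lemma}\label{lem:dual}
In the smooth setting, let $\g(E)\to\g(E\oplus E')$ be $c$-connected. Then the restriction map in continuous cohomology is bijective below degree~$c$ and injective in degree~$c$.
\end{lemma}

\begin{proof}
The chain map has a continuous retraction in each degree. Let~$Q$ be its cokernel and let $n\le c$. A continuous cocycle on~$Q_n$ vanishes on all cycles by exactness. So it factors through $\partial Q_n$, which is the closed subspace of cycles in~$Q_{n-1}$. The resulting functional is continuous by the Open Mapping Theorem and extends to~$Q_{n-1}$ by the Hahn--Banach Theorem. Thus the dual of~$Q$ is exact in degrees $n\le c$.
\end{proof}

\subsection{The stable homology}

Let~$A$ be the algebra of smooth or regular functions on~$M$. Let $\mathcal S_*(M)$ be the graded symmetric algebra on the space with $\HC_{n-1}(A)$ in degree~$n$. We use continuous cyclic homology and completed tensor powers in the smooth setting. In the affine setting, \eqref{eq:HC} holds with algebraic differential forms~\cite{LQ}.

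\begin{proposition}[\cite{LQ,Tsygan,Miaskiwskyi}]\label{pro:stable}
If $n<N'$, then $\Ho_n(\gl_{N'}(A))\cong\mathcal S_n(M)$.
\end{proposition}

\begin{proof}
We recall the argument. The constant matrices act semisimply on the chain complex and trivially on its homology. So we may replace the complex by its $\gl_{N'}$-coinvariants. In degrees up to~$N'$, invariant theory identifies these with the graded symmetric algebra on the shifted Connes complex of~$A$, see~\cite{LQ}. Then we apply the K\"unneth formula.

In the smooth setting, the identification extends to the completions. The boundary map of the Connes complex has closed range because~\eqref{eq:HC} is a continuous bijection onto a Hausdorff space. The K\"unneth formula remains valid because extensions of nuclear Fr\'echet spaces stay exact under completed tensor products (see \cite[Section~2.5]{Meyer}).
\end{proof}

\subsection{Determinantal ideals}

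Let $U$ and~$U'$ be vector spaces with bases indexed by the positive integers. Let
\[
S\defeq\Sym(U\otimes U')=\Bbbk[z_{ij}]
\]
and let $I_N\subseteq S$ be the ideal generated by the minors of size $N+1$ of the matrix~$(z_{ij})$. An \emph{equivariant $S$-module} is an $S$-module with a compatible polynomial representation of $\GL(U)\times\GL(U')$.

Let $B_N\defeq\Bbbk[u_{ia},v_{aj}]$ with $i,j\ge1$ and $a\in[N]$. This is an equivariant $S$-module through $z_{ij}\mapsto\sum_a u_{ia}v_{aj}$. The two Fundamental Theorems of invariant theory say that this map induces an isomorphism
\begin{equation}\label{eq:fundamental}
S/I_N\cong B_N^{\GL_N}.
\end{equation}

For a partition~$\alpha$, let~$\alpha'$ be its transpose, $\mathbb S_\alpha$ its Schur functor, and $\langle\alpha\rangle$ the corresponding irreducible representation of~$\Perm_{|\alpha|}$.

\begin{theorem}[Lascoux~\cite{Lascoux}, see also {\cite[Section~6.1]{Weyman}}]\label{the:Lascoux}
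There is an equivariant resolution $\dotsb\to F_2\to F_1\to I_N\to0$ with
\[
F_i=\bigoplus_{s,\mu,\nu}S\otimes\mathbb S_\alpha U\otimes\mathbb S_\beta U'.
\]
The sum runs over all $s\ge1$ and all partitions $\mu,\nu$ with at most~$s$ rows such that $i=s^2+|\mu|+|\nu|$, and
\begin{align*}
\alpha&=(s+\mu_1,\dotsc,s+\mu_s,\ s^N,\ \nu'_1,\nu'_2,\dotsc),\\
\beta&=(s+\nu_1,\dotsc,s+\nu_s,\ s^N,\ \mu'_1,\mu'_2,\dotsc).
\end{align*}
Here $s^N$ stands for $N$ entries equal to~$s$. In particular, $|\alpha|=|\beta|=i+sN$.
\end{theorem}

The theorem is usually stated for finite-dimensional $U$ and~$U'$. This makes no difference because each of our arguments involves only finitely many polynomial degrees at a time.

\section{Stability for graded algebras}
\label{sec:graded}

Let $A=\Bbbk\oplus\m$ be a graded associative algebra with~$\m$ in positive degrees. Assume that $\dim\m/\m^2\le d$ for some $d\ge1$, that is, $A$ has a set of at most~$d$ homogeneous generators. We call the grading of~$A$ the \emph{weight}. The complexes in this section are finite-dimensional in each weight, and we form duals weight by weight.

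Let~$X$ be the dual of~$\m$, placed in cohomological degree~$1$. Let $\delta\colon X\to X\otimes X$ be the transpose of the multiplication. Extend it to an odd derivation of
\[
R\defeq\bigoplus_{l\ge1}X^{\otimes l}.
\]
This is the dual of the bar complex of~$\m$. We only need two facts about it: $R$ lives in degrees at least~$1$, and $\Ho^1(R)=(\m/\m^2)^*$ has dimension at most~$d$.

We are going to turn equivariant $S$-modules into cochain complexes. For a polynomial representation~$F$ of $\GL(U)\times\GL(U')$, let $F\{n\}$ be the subspace where both diagonal tori act by the character $t_1\dotsm t_n$. Let~$\Perm_n$ act on it by permuting the bases of $U$ and~$U'$ simultaneously. If~$F$ is an equivariant $S$-module, we put
\[
\Phi(F)^n\defeq\bigl(F\{n\}\otimes X^{\otimes n}\bigr)_{\Perm_n}.
\]
Let $f\in F\{n\}$ and $i\in[n]$. Renumber the basis of~$U$ by the increasing injection $[n]\to[n+1]$ that misses~$i$, and the basis of~$U'$ by the one that misses $i+1$. Then multiply by~$z_{i,i+1}$. This produces $f^{(i)}\in F\{n+1\}$. Define
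\[
\delta(f\otimes x_1\otimes\dotsb\otimes x_n)\defeq
\sum_{i=1}^n(-1)^{i-1}f^{(i)}\otimes x_1\otimes\dotsb\otimes\delta x_i\otimes\dotsb\otimes x_n.
\]
This descends to the coinvariants: a permutation of~$[n]$ changes each summand by the permutation of $[n+1]$ that moves $i,i+1$ as a block.

It helps to read~$z_{ij}$ as an arrow from the letter~$x_i$ to the letter~$x_j$. Then~$\delta$ replaces one letter by two letters joined by a new arrow. The first of them inherits the incoming arrow and the second the outgoing one.

\begin{lemma}\label{lem:free}
The construction~$\Phi$ is an exact functor from equivariant $S$-modules to cochain complexes. If~$P$ is a polynomial representation of bidegree $(k,k)$, then
\[
\Phi(S\otimes P)\cong\Phi(S)\otimes\bigl(P\{k\}\otimes R^{\otimes k}\bigr)_{\Perm_k}
\]
as cochain complexes.
\end{lemma}

\begin{proof}
The functors $\Phi(-)^n$ are exact and~$\delta$ is natural. A monomial in $S\{n\}$ is a permutation of~$[n]$, whose arrows arrange the letters into cyclic words. Hence $\Phi(S)\cong\Sym(R/[R,R])$, with the derivation induced by that of~$R$.

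Now let $P=U^{\otimes k}\otimes U'^{\otimes k}$. A basis vector of $(S\otimes P)\{n\}$ consists of two injections $e,b\colon[k]\to[n]$ and a bijection $[n]\setminus e([k])\to[n]\setminus b([k])$. The arrows of this bijection decompose~$[n]$ into some cycles and exactly~$k$ non-empty paths. The paths begin in $b([k])$ and end in $e([k])$. After we insert letters, the cycles give an element of~$\Phi(S)$ and each path gives a word in~$R$. The remaining data are two numberings of the set of paths. Therefore,
\[
\Phi(S\otimes P)\cong\Phi(S)\otimes\bigl(\Bbbk[\Perm_k\times\Perm_k]\otimes R^{\otimes k}\bigr)_{\Perm_k}.
\]
The map~$\delta$ lengthens one cycle or one path and keeps both numberings. So it is the tensor product differential on the right. The isomorphism is equivariant for the action of $\Perm_k\times\Perm_k$ on the tensor factors of~$P$. Schur--Weyl duality now gives the formula for all~$P$ of bidegree $(k,k)$.

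If~$P$ has bidegree $(k,l)$ with $k\ne l$, then $\Phi(S\otimes P)=0$. Any equivariant $S$-module is a quotient of a sum of modules of the form $S\otimes P$. Hence $\delta^2=0$ in general.
\end{proof}

\begin{lemma}\label{lem:invariants}
The complex $\Phi(S/I_N)$ is isomorphic to the complex of $\GL_N$-invariant cochains on~$\gl_N(\m)$. The quotient map $S/I_{N'}\to S/I_N$ corresponds to the restriction of cochains.
\end{lemma}

\begin{proof}
The cochain algebra of $\gl_N(\m)$ is the free graded commutative algebra on the functionals~$x_{ab}$ that apply $x\in X$ to the matrix entry $(a,b)$. Its differential is, up to an irrelevant overall sign, $x_{ab}\mapsto\sum_e x'_{ae}x''_{eb}$, where $\delta x=x'\otimes x''$ in Sweedler's notation. The map
\[
\prod_{i=1}^n v_{a_ii}u_{ib_i}\otimes x_1\otimes\dotsb\otimes x_n\mapsto(x_1)_{a_1b_1}\dotsm(x_n)_{a_nb_n}
\]
is an isomorphism from $\Phi(B_N)$ onto this algebra. It respects the differentials because~$z_{i,i+1}$ acts on~$B_N$ as $\sum_e u_{ie}v_{e,i+1}$. Now take invariants and use~\eqref{eq:fundamental}. On both sides, restriction sets the variables with a matrix index greater than~$N$ to zero.
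\end{proof}

Thus $\Phi(I_N)$ is the complex of trace identities for $N\times N$-matrices.

\begin{proposition}\label{pro:identities}
The complex $\Phi(I_N)$ is exact in degrees $n\le2N+1-d$.
\end{proposition}

\begin{proof}
We apply~$\Phi$ to the resolution in Theorem~\ref{the:Lascoux}. A summand of~$F_i$ has generators of bidegree $(k,k)$ with $k=i+sN$, so that its image under~$\Phi$ lives in weights at least~$k$. Thus we get a finite resolution in each weight. Consequently, $\Ho^n(\Phi(I_N))$ has a filtration by subquotients of the spaces $\Ho^q(\Phi(F_i))$ with $n=q-i+1$.

By Lemma~\ref{lem:free}, the summand of~$F_i$ for $(s,\mu,\nu)$ has cohomology
\begin{equation}\label{eq:term}
\Ho^*(\Phi(S))\otimes\bigl(\langle\alpha\rangle\otimes\langle\beta\rangle\otimes\Ho^*(R)^{\otimes k}\bigr)_{\Perm_k}.
\end{equation}
Suppose that this is non-zero in degree~$q$. We must show $n\ge2N+2-d$. The first factor lives in non-negative degrees, so that $q\ge k$. If $s\ge2$, this already gives $n\ge sN+1\ge2N+1$, which suffices because $d\ge1$.

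Let $s=1$. Write $\mu=(a)$ and $\nu=(b)$. Then
\[
i=1+a+b,\qquad k=N+1+a+b,\qquad \alpha'=(k-a,1^a),\qquad\beta'=(k-b,1^b).
\]
Transposition tensors with the sign character, so that $\langle\alpha\rangle\otimes\langle\beta\rangle\cong\langle\alpha'\rangle\otimes\langle\beta'\rangle$. The last two factors are the $a$th and $b$th exterior powers of the standard representation of~$\Perm_k$. Hence $\langle\alpha\rangle\otimes\langle\beta\rangle$ is a direct summand of the permutation representation on the set $[k]^{a+b}$.

Decompose~\eqref{eq:term} according to the number~$t$ of tensor factors that lie in~$\Ho^1(R)$. The second factor of the summand for~$t$ is
\[
\bigl(\langle\alpha\rangle\otimes\langle\beta\rangle\otimes\Ho^1(R)^{\otimes t}\otimes\Ho^{\ge2}(R)^{\otimes k-t}\bigr)_{\Perm_t\times\Perm_{k-t}}.
\]
Each tuple in $[k]^{a+b}$ omits at least $t-a-b$ elements of~$[t]$, and its stabiliser contains all permutations of these elements. Since $\Ho^1(R)$ is odd, taking coinvariants for this subgroup antisymmetrises the corresponding tensor factors. The result vanishes unless $t-a-b\le\dim\Ho^1(R)\le d$. Therefore,
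\[
q\ge t+2(k-t)\ge 2k-(a+b+d),
\]
and $n=q-a-b\ge2k-2(a+b)-d=2N+2-d$.
\end{proof}

\begin{theorem}\label{the:graded}
Let $A=\Bbbk\oplus\m$ be a graded algebra generated by at most~$d$ homogeneous elements of positive weight, where $d\ge1$. Then $\gl_N(A)\to\gl_{N'}(A)$ is $(2N+1-d)$-connected.
\end{theorem}

\begin{proof}
We have $\gl_N(A)=\gl_N\ltimes\gl_N(\m)$, and~$\gl_N$ is reductive and acts semisimply. By the Hochschild--Serre Theorem~\cite{Hochschild-Serre}, the cup product is a quasi-isomorphism
\[
C^*(\gl_N)\otimes C^*(\gl_N(\m))^{\GL_N}\to C^*(\gl_N(A)).
\]
It is compatible with the restriction from $N'$ to~$N$, which is surjective on both tensor factors.

The cohomology of~$\gl_N$ is an exterior algebra on generators of degrees $1,3,\dotsc,2N-1$, and restriction is surjective on it. So the kernel on the first factor is exact in degrees up to~$2N$. By Lemma~\ref{lem:invariants}, the kernel on the second factor is $\Phi(I_N)/\Phi(I_{N'})$. Proposition~\ref{pro:identities} for $N$ and~$N'$ shows that it is exact in degrees up to $2N+1-d$. All complexes live in non-negative degrees. Hence the kernel on the tensor product is exact in degrees up to $2N+1-d$ by the K\"unneth formula. Dualising in each weight finishes the proof.
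\end{proof}

\section{Translation invariant chains}
\label{sec:translation}

Let~$V$ be a vector space of dimension~$d$ and let $\Bbbk[V]$ be the algebra of polynomial functions on it. Let~$\mathfrak k$ be a finite-dimensional Lie algebra. An $n$-chain of $\mathfrak k\otimes\Bbbk[V]$ is an alternating polynomial map $V^n\to\mathfrak k^{\otimes n}$. We let
\[
T(V,\mathfrak k)\defeq\bigoplus_{n\ge1}C_n(\mathfrak k\otimes\Bbbk[V])^V
\]
be the complex of chains of positive degree that are invariant under simultaneous translation of all variables. It is graded by weight, that is, by polynomial degree. Its elements will occur as the leading terms of smooth chains along the diagonal.

Let~$\Vect$ be the Lie algebra of polynomial vector fields on~$V$. It decomposes as $V\oplus\gl(V)\oplus\Vect_+$, where~$\Vect_+$ consists of the fields that vanish to second order at~$0$. We call a $\Vect$-module~$H$ \emph{polynomial} if $H=\bigoplus_{w\ge0}H_w$, where each~$H_w$ is a finite sum of $\gl(V)$-modules $\mathbb S_\lambda(V^*)$ with $|\lambda|=w$. Examples are the modules of tensor fields $\Bbbk[V]\otimes\mathbb S_\lambda(V^*)$.

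Rudakov's Theorem~\cite{Rudakov}, in dual form, says that such a module of tensor fields is irreducible unless it is the module~$\Omega^r$ of polynomial $r$-forms for some $0\le r\le d$. In that case, its only irreducible submodule is the module $\Omega^r_{\mathrm{cl}}$ of closed forms.

\begin{lemma}\label{lem:Rudakov}
Let~$H$ be a polynomial $\Vect$-module and let $p\ge1$. If the Lie algebra cohomology $\Ho^p(V,H)$ is non-zero, then~$H$ contains the $\gl(V)$-module $\Lambda^rV^*$ for some $r\le d-p$.
\end{lemma}

\begin{proof}
Assume first that~$H$ is irreducible. Its lowest weight space~$L$ is annihilated by~$V$, and it is an irreducible $\gl(V)$-module by the Poincar\'e--Birkhoff--Witt Theorem. The projection $H\to L$ is $\gl(V)\oplus\Vect_+$-linear if~$\Vect_+$ acts by zero on~$L$. It therefore embeds~$H$ into the coinduced module, which is the module of tensor fields $\Bbbk[V]\otimes L$.

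Modules of tensor fields have no $V$-cohomology in positive degrees by the Poincar\'e Lemma. Hence $H\cong\Omega^r_{\mathrm{cl}}$ and $L\cong\Lambda^rV^*$ for some~$r$. The resolution
\[
0\to\Omega^r_{\mathrm{cl}}\to\Omega^r\to\dotsb\to\Omega^d\to0
\]
then shows that $p\le d-r$.

In general, the cochain complex $\Lambda^*V^*\otimes H$ splits according to total weight. Fix a total weight~$w$ in which $\Ho^p(V,H)\ne0$. We use induction on the dimension of $H_0\oplus\dotsb\oplus H_w$, which is non-zero. Let~$L$ be an irreducible $\gl(V)$-submodule of the lowest weight space of~$H$, and let~$H'$ be the $\Vect$-submodule that it generates. The lowest weight space of~$H'$ is~$L$. So the sum~$H''$ of all proper submodules of~$H'$ is proper, and $H'/H''$ is irreducible. One of $H''$, $H'/H''$ and $H/H'$ has non-zero~$\Ho^p$ in total weight~$w$. The irreducible case applies to $H'/H''$, and the induction hypothesis applies to the other two.
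\end{proof}

\begin{theorem}\label{the:translation}
The embedding $T(V,\gl_N)\to T(V,\gl_{N'})$ is $c$-connected for $c=\max\{N,2N-d\}$.
\end{theorem}

\begin{proof}
Let
\[
Q(V)\defeq C_*\bigl(\gl_{N'}(\Bbbk[V])\bigr)\bigm/C_*\bigl(\gl_N(\Bbbk[V])\bigr).
\]
This is a complex of polynomial $\Vect$-modules, and the cokernel in question is $Q(V)^V$. We have $Q_0(V)=0$. For $n\ge1$, the $V$-module $Q_n(V)$ is a direct summand of a sum of copies of $\Bbbk[V^n]$. It has no $V$-cohomology in positive degrees by the Poincar\'e Lemma. The bicomplex $\Lambda^*V^*\otimes Q(V)$ therefore yields a spectral sequence
\[
\Ho^p\bigl(V,\Ho_n(Q(V))\bigr)\Longrightarrow\Ho_{n-p}\bigl(Q(V)^V\bigr),
\]
which converges because $0\le p\le d$.

Theorem~\ref{the:graded} for a polynomial algebra in $r\ge0$ variables shows that
\begin{equation}\label{eq:rows}
\Ho_n(Q(\Bbbk^r))\ne0\quad\Longrightarrow\quad n\ge2N+2-\max\{r,1\}\ge2N+1-r.
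\end{equation}
Consider a non-zero term of the spectral sequence. If $p=0$, then $n\ge2N+1-d$ by~\eqref{eq:rows}. If $p\ge1$, then $\Ho_n(Q(V))$ contains $\Lambda^rV^*$ for some $r\le d-p$ by Lemma~\ref{lem:Rudakov}. In coordinates on~$V$, it thus contains a non-zero class of multidegree $(1^r,0^{d-r})$. The complexes $Q(V)$ and $Q(\Bbbk^r)$ agree in this multidegree. Hence~\eqref{eq:rows} gives
\[
n-p\ge2N+1-r-p\ge2N+1-d.
\]
So our embedding is $(2N-d)$-connected.

It is also $N$-connected by the classical argument. The Cartan homotopies for constant matrices preserve translation invariant chains. So we may replace the two complexes by their coinvariants for $\gl_N$ and~$\gl_{N'}$, respectively. By~\eqref{eq:fundamental}, the map $(\gl_N^{\otimes n})_{\gl_N}\to(\gl_{N'}^{\otimes n})_{\gl_{N'}}$ is dual to $(S/I_{N'})\{n\}\to(S/I_N)\{n\}$. Hence it is injective for all~$n$ and bijective for $n\le N$.
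\end{proof}

\section{Application to gauge algebras}
\label{sec:gauge}

We return to the two settings of Section~\ref{sec:preparations}. In the affine setting, we may assume~$\Bbbk$ to be algebraically closed because homology commutes with field extensions.

Let~$\mathcal V$ be a vector bundle on~$M^n$ and let $Z\subseteq M^n$ be closed. In the smooth setting, let $\Formal(Z,\mathcal V)$ be the space of \emph{Whitney sections} on~$Z$, that is, the smooth sections modulo those whose Taylor series vanish on~$Z$. In the affine setting, let it be the completion of $\Gamma(M^n,\mathcal V)$ at the ideal of~$Z$. We omit~$\mathcal V$ when it is clear from the context.

A surjection $\sigma\colon[n]\to[j]$ defines a \emph{partial diagonal}
\[
\Delta_\sigma\defeq\{(y_{\sigma(1)},\dotsc,y_{\sigma(n)})\mid y\in M^j\}\cong M^j.
\]

\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item If $Z$ and~$Z'$ are unions of partial diagonals, then there is an exact sequence
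\[
0\to\Formal(Z\cup Z')\to\Formal(Z)\oplus\Formal(Z')\to\Formal(Z\cap Z')\to0.
\]
\item Let~$Z$ be a closed subset of a partial diagonal~$\Delta$ with conormal bundle~$\nu^*$. The filtration of $\Formal(Z,\mathcal V)$ by the order of vanishing along~$\Delta$ is separated and complete. Its $w$th graded piece is $\Formal(Z,\Sym^w\nu^*\otimes\mathcal V|_\Delta)$, formed inside~$\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the smooth setting, $Z$ and~$Z'$ are locally finite unions of linear subspaces in suitable product charts. Hence they are regularly situated, and~(1) is a theorem of {\L}ojasiewicz (see \cite[Chapter~I, Section~5]{Malgrange}). A tubular neighbourhood and Borel's Lemma identify $\Formal(\Delta,\mathcal V)$ with $\prod_w\Gamma(\Delta,\Sym^w\nu^*\otimes\mathcal V|_\Delta)$. An element has vanishing Taylor series on~$Z$ if and only if all its components do. This gives~(2).

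In the affine setting, let $J$ and~$J'$ be the ideals of $Z$ and~$Z'$. The ideals $J^l\cap J'^l$ are cofinal with the powers of $J\cap J'$ by the Artin--Rees Lemma. So~(1) is the projective limit of the exact sequences for the quotients by $J^l\cap J'^l$, $J^l$, $J'^l$ and $J^l+J'^l$, whose transition maps are surjective. In~(2), completeness holds because the ideal of~$\Delta$ is contained in that of~$Z$. The description of the graded pieces follows because~$\Delta$ is smooth and completion is exact on finitely generated modules.
\end{proof}

Now let $\mathcal V=(\End E)^{\boxtimes n}$ for $n\ge1$. Let $Z_j^n\subseteq M^n$ be the set of points with at most~$j$ distinct coordinates, and let $D_j\defeq Z^j_{j-1}\subseteq M^j$. We define three graded spaces:
\[
K^j_n\subseteq\Formal(Z^n_j),\qquad
G^j_n\subseteq\bigoplus_{\sigma}\Formal(\Delta_\sigma),\qquad
\bar G^j_n\subseteq\bigoplus_{\sigma}\Formal(\Delta_\sigma\cap Z^n_{j-1}).
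\]
The sums run over all surjections $\sigma\colon[n]\to[j]$. In each case, we take the elements that are alternating for~$\Perm_n$. In the last two cases, we also require invariance under~$\Perm_j$, which permutes the surjections that define the same partial diagonal.

Formula~\eqref{eq:boundary} turns these spaces into chain complexes. For~$K^j$, this holds because $\iota_i(Z^{n-1}_j)\subseteq Z^n_j$. For the other two, let $s_i\colon[n]\to[n-1]$ be the increasing surjection that identifies $i$ and $i+1$. Then~$\iota_i$ maps~$\Delta_\tau$ isomorphically onto~$\Delta_{\tau s_i}$, and we put
\[
(\partial f)_\tau\defeq\frac12\sum_{i=1}^{n-1}(-1)^i\beta_i(\iota_i^*f_{\tau s_i}).
\]
On Taylor series at a point $y\in M^j$, this is the Chevalley--Eilenberg boundary of the direct sum of the Lie algebras of formal sections of $\End E$ at $y_1,\dotsc,y_j$, applied to chains that involve every summand. Hence $\partial^2=0$.

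\begin{lemma}\label{lem:MV}
We have $K^1=G^1$, and for $j\ge2$ there is an exact sequence of chain complexes
\[
0\to K^j\to K^{j-1}\oplus G^j\to\bar G^j\to0.
\]
It is natural for the embedding $\End E\to\End(E\oplus E')$.
\end{lemma}

\begin{proof}
All maps are restrictions up to sign, so that they are natural chain maps. The set~$Z^n_j$ is the union of $Z^n_{j-1}$ and the partial diagonals~$\Delta_\sigma$ for $\sigma\colon[n]\to[j]$. Two different ones meet only inside $Z^n_{j-1}$. We adjoin them to $Z^n_{j-1}$ one at a time and apply Lemma~\ref{lem:formal}.(1) in each step. This gives the exact sequence for sections without symmetry conditions, with one summand for each partial diagonal. Taking alternating elements preserves exactness.
\end{proof}

From now on, let~$E$ have rank~$N$, let~$E'$ be another vector bundle, and let $c=\max\{N,2N-d\}$. The maps induced by $\End E\to\End(E\oplus E')$ on $K^j$, $G^j$ and~$\bar G^j$ are split injective in each degree.

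\begin{proposition}\label{pro:strata}
The maps $G^j(E)\to G^j(E\oplus E')$ and $\bar G^j(E)\to\bar G^j(E\oplus E')$ are $(c+j-1)$-connected.
\end{proposition}

\begin{proof}
Filter the component for~$\sigma$ by the order of vanishing along~$\Delta_\sigma$. The boundary map preserves this filtration. We describe the graded pieces.

Let $y\in M^j$, $V_l\defeq\mathrm T_{y_l}M$ and $n_l\defeq|\sigma^{-1}(l)|$; we complexify~$V_l$ in the smooth setting if $\Bbbk=\mathbb C$. The normal space of~$\Delta_\sigma$ at~$y$ is $\prod_l V_l^{n_l}/V_l$. So the symmetric algebra of the conormal space consists of the polynomials on $\prod_lV_l^{n_l}$ that are translation invariant in each block. On leading terms, $\iota_i^*$ restricts these polynomials to a diagonal and~$\beta_i$ is the bracket in the fibres over~$y$. Summing over~$\sigma$ and taking alternating elements, we get a complex~$\mathcal T_w(E)$ of vector bundles on~$M^j$ whose fibre at~$y$ is the weight~$w$ part of
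\[
T(V_1,\End E_{y_1})\otimes\dotsb\otimes T(V_j,\End E_{y_j}).
\]
By Lemma~\ref{lem:formal}.(2), the $w$th graded pieces of $G^j(E)$ and $\bar G^j(E)$ are
\[
\Gamma(M^j,\mathcal T_w(E))^{\Perm_j}\qquad\text{and}\qquad\Formal(D_j,\mathcal T_w(E))^{\Perm_j}.
\]

We replace $E$ by $E\oplus E'$ in one tensor factor at a time. The map on that factor is $c$-connected by Theorem~\ref{the:translation}, and the other $j-1$ factors live in degrees at least~$1$. So the quotient $\mathcal T_w(E\oplus E')/\mathcal T_w(E)$ is fibrewise exact in degrees up to $c+j-1$. Surjections of vector bundles on~$M^j$ split. Starting in the lowest degree, we therefore find bundle maps~$h$ on this quotient with $\partial h+h\partial=1$ in degrees up to $c+j-1$. These maps act on $\Gamma(M^j,-)$ and $\Formal(D_j,-)$, and taking $\Perm_j$-invariants is exact.

Thus all graded pieces of the two cokernels are exact in degrees up to $c+j-1$. We may solve $\partial g=f$ for a cycle~$f$ in these degrees order by order. The resulting series converges to a solution because the filtrations are separated and complete.
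\end{proof}

\begin{theorem}\label{the:main}
Let~$M$ be a smooth manifold of dimension~$d$, or a smooth affine variety of dimension~$d$ over a field of characteristic zero. Let $E$ and~$E'$ be vector bundles on~$M$ and let~$E$ have rank~$N$. Then the embedding $\g(E)\to\g(E\oplus E')$ is $c$-connected for $c=\max\{N,2N-d\}$.

In the smooth setting, the restriction map in continuous cohomology is bijective below degree~$c$ and injective in degree~$c$.
\end{theorem}

\begin{proof}
We mark the cokernels of the maps induced by $E\to E\oplus E'$ by the subscript ``rel''. We claim that $K^j_{\mathrm{rel}}$ is exact in degrees $n\le c$ for all $j\ge1$. For $j=1$, this is Proposition~\ref{pro:strata}. For $j\ge2$, Lemma~\ref{lem:MV} gives an exact sequence
\[
\Ho_{n+1}(\bar G^j_{\mathrm{rel}})\to\Ho_n(K^j_{\mathrm{rel}})\to
\Ho_n(K^{j-1}_{\mathrm{rel}})\oplus\Ho_n(G^j_{\mathrm{rel}}).
\]
The outer terms vanish by induction and by Proposition~\ref{pro:strata}, since $n+1\le c+j-1$. This proves the claim.

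We have $K^j_n=C_n(\g(E))$ for $1\le n\le j$, and the embedding is bijective on~$C_0$. So the case $j=c+1$ is the first assertion. The second one follows from Lemma~\ref{lem:dual}.
\end{proof}

\begin{corollary}\label{cor:homology}
For any vector bundle~$E$ of rank~$N$ on~$M$ and any $n<\max\{N,2N-d\}$, there is an isomorphism
\[
\Ho_n\bigl(\g(E)\bigr)\cong\mathcal S_n(M),
\]
where $\mathcal S_*(M)$ is the graded symmetric algebra, completed in the smooth setting, with generators
\[
\Omega^{l-1}(M)\bigm/\diff\Omega^{l-2}(M)\oplus\Ho_{\mathrm{dR}}^{l-3}(M)\oplus\Ho_{\mathrm{dR}}^{l-5}(M)\oplus\dotsb
\]
in degree $l\ge1$. For $n=\max\{N,2N-d\}$, there is a surjection $\Ho_n(\g(E))\to\mathcal S_n(M)$.
\end{corollary}

\begin{proof}
Choose~$E'$ so that $E\oplus E'$ is trivial of rank greater than~$c$. Then combine Theorem~\ref{the:main} and Proposition~\ref{pro:stable}.
\end{proof}

The gauge algebra of a principal $\mathrm U(N)$-bundle has complexification~$\g(E)$ for the associated vector bundle~$E$. So the corollary computes its homology with complex coefficients as well.

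\section{Optimality of the range}
\label{sec:optimal}

The Chern--Simons form of the determinant obstructs any improvement of Theorem~\ref{the:main}.

\begin{proposition}\label{pro:optimal}
Let~$M$ be a non-empty closed oriented manifold of dimension~$d$ and let $c=\max\{N,2N-d\}$. Then $\Cinf(M,\gl_N)\to\Cinf(M,\gl_{N+1})$ is not $(c+1)$-connected.
\end{proposition}

\begin{proof}
We may assume $\Bbbk=\mathbb C$. By Lemma~\ref{lem:dual}, it suffices to find a non-zero continuous cohomology class of degree $c+1$ on $\g'\defeq\Cinf(M,\gl_{N+1})$ that restricts to zero. Let $Y=M$ if $d\le N$, and let $Y\subseteq M$ be an embedded $N$-sphere otherwise. Then $c+1=2N+1-\dim Y$.

Consider the algebra of continuous cochains on~$\g'$ with values in the trivial module $\Omega^*(Y)$, with its total differential. Restriction to~$Y$ is a matrix-valued element~$\gamma$ of degree~$1$ in this algebra. We view it as a connection form. Its curvature is~$\diff_Y\gamma$, which has degree~$1$ along~$Y$. Let~$P$ be the polarisation of the determinant on~$\gl_{N+1}$ and let $\cs$ be the associated Chern--Simons form of degree $2N+1$. The total differential of $\cs(\gamma)$ is $P(\diff_Y\gamma,\dotsc,\diff_Y\gamma)$, which vanishes because $N+1>\dim Y$. Hence
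\[
\varphi\defeq\int_Y\cs(\gamma)
\]
is a continuous cocycle of degree $c+1$. It vanishes on $\Cinf(M,\gl_N)$ because~$P$ vanishes on~$\gl_N$.

If $d>N$, then~$\varphi$ is a non-zero multiple of $\int_YP(\gamma,\diff_Y\gamma,\dotsc,\diff_Y\gamma)$. Let $e_0,\dotsc,e_N$ be the diagonal matrix units. The chain $f_0e_0\wedge\dotsb\wedge f_Ne_N$ is a cycle, and the value of~$\varphi$ on it is a non-zero multiple of $\int_Yf_0\,\diff f_1\wedge\dotsb\wedge\diff f_N$. This is non-zero for suitable $f_i\in\Cinf(M)$.

If $d\le N$, let~$\Sigma$ be the sphere of dimension $c+1$. Let $g\colon\Sigma\times M\to\mathrm U(N+1)$ be a map of degree one onto the $(2N+1)$-sphere, followed by a smooth generator of $\pi_{2N+1}(\mathrm U(N+1))$. The transgression of the top Chern class is non-zero on this generator, so that $\int_{\Sigma\times M}\cs(g^{-1}\diff g)\ne0$.

Substituting $g^{-1}\diff_\Sigma g$ for~$\gamma$ defines a chain map from the continuous cochains on~$\g'$ to $\Omega^*(\Sigma)$. The forms $g^{-1}\diff_\Sigma g$ and $g^{-1}\diff g$ restrict to the same flat connection on each $\Sigma\times\{x\}$. Along the segment~$\omega_t$ between them, the derivative~$\dot\omega_t$ and the curvature~$F_t$ therefore have positive degree along~$M$. Hence $P(\dot\omega_t,F_t,\dotsc,F_t)=0$, and the two Chern--Simons forms differ by an exact form. Thus the image of~$\varphi$ in $\Omega^{c+1}(\Sigma)$ has non-zero integral. In both cases, $\varphi$ is not a coboundary.
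\end{proof}

\section{Conclusion and outlook}

We have determined the optimal connectivity of stabilisation for the gauge algebras of vector bundles in terms of the rank and the dimension of the base. Below that degree, the homology does not depend on the bundle and is expressed by differential forms and de Rham cohomology. The algebraic input is that the complex of trace identities has a resolution whose terms involve the algebra only through its bar and cyclic complexes.

We have not decided whether the surjection in Corollary~\ref{cor:homology} is always injective, and we have not computed the homology in higher degrees. The resolution in the proof of Proposition~\ref{pro:identities} exists in all degrees, but we have only estimated its terms and have not used its differentials. Orthogonal and symplectic gauge algebras are not treated here either. The resolutions of the ideals of symmetric minors and of Pfaffians are the natural candidates to replace Theorem~\ref{the:Lascoux} for them.

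\begin{thebibliography}{99}

\bibitem{Berest-Ramadoss} Yu.~Berest and A.~Ramadoss, \emph{Stable representation homology and Koszul duality}, J. Reine Angew. Math. \textbf{715} (2016).

\bibitem{Connes} A.~Connes, \emph{Noncommutative differential geometry}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{62} (1985).

\bibitem{Feigin} B.~L. Feigin, \emph{On the cohomology of the Lie algebra of vector fields and of the current algebra}, Selecta Math. Soviet. \textbf{7} (1988).

\bibitem{FGT} S.~Fishel, I.~Grojnowski and C.~Teleman, \emph{The strong Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. (2) \textbf{168} (2008).

\bibitem{Gelfand-Fuks} I.~M. Gelfand and D.~B. Fuks, \emph{Cohomologies of the Lie algebra of tangent vector fields of a smooth manifold}, Funct. Anal. Appl. \textbf{3} (1969).

\bibitem{Hochschild-Serre} G.~Hochschild and J.-P. Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. (2) \textbf{57} (1953).

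\bibitem{Janssens-Wockel} B.~Janssens and C.~Wockel, \emph{Universal central extensions of gauge algebras and groups}, J. Reine Angew. Math. \textbf{682} (2013).

\bibitem{Lascoux} A.~Lascoux, \emph{Syzygies des vari\'et\'es d\'eterminantales}, Adv. Math. \textbf{30} (1978).

\bibitem{Lee} J.~H. Lee, \emph{Trace relations and open string vacua}, J. High Energy Phys. (2024).

\bibitem{LQ} J.-L. Loday and D.~Quillen, \emph{Cyclic homology and the Lie algebra homology of matrices}, Comment. Math. Helv. \textbf{59} (1984).

\bibitem{Maier} P.~Maier, \emph{Central extensions of topological current algebras}, Banach Center Publ. \textbf{55} (2002).

\bibitem{Malgrange} B.~Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem{Meyer} R.~Meyer, \emph{Excision in Hochschild and cyclic homology without continuous linear sections}, J. Homotopy Relat. Struct. \textbf{5} (2010).

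\bibitem{Miaskiwskyi} L.~Miaskiwskyi, \emph{Continuous cohomology of gauge algebras and bornological Loday--Quillen--Tsygan theorems}, arXiv:2206.08879.

\bibitem{Murthy} S.~Murthy, \emph{Unitary matrix models, free fermion ensembles, and the giant graviton expansion}, Pure Appl. Math. Q. \textbf{19} (2023).

\bibitem{Pressley-Segal} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem{Procesi} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976).

\bibitem{Rudakov} A.~N. Rudakov, \emph{Irreducible representations of infinite-dimensional Lie algebras of Cartan type}, Math. USSR-Izv. \textbf{8} (1974).

\bibitem{Sam-Snowden} S.~V Sam and A.~Snowden, \emph{Introduction to twisted commutative algebras}, arXiv:1209.5122.

\bibitem{Tsygan} B.~L. Tsygan, \emph{The homology of matrix Lie algebras over rings and the Hochschild homology}, Russian Math. Surveys \textbf{38} (1983).

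\bibitem{Weyman} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
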